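# A short proof of Amann's theorem on function spaces over uniformly regular and singular manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann showed that the weighted Sobolev, Hölder, Bessel potential and Besov spaces of a singular Riemannian manifold are isomorphic to the unweighted spaces of a conformal metric. He deduced that they have the Euclidean density, embedding and interpolation properties. We give short proofs of both statements, for all parameters, with boundary, and for tensor fields. The first follows from a one-line induction. For the second, we place all charts side by side in a single Euclidean space. This replaces a sequence-space localization that fails for $B^s_{p,r}$ when $r\ne p$.

## 1. Statements and earlier work

### Setting

We use the definitions of [1]. Let $(M,g)$ be a smooth, separable Riemannian $m$-manifold, possibly with boundary, and let $\rho>0$ be smooth. Put
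$$\hat g=\rho^{-2}g,\qquad \hat M=(M,\hat g),\qquad \omega=d\log\rho .$$
Let $\nabla$ and $\hat\nabla$ be the Levi-Civita connections of $g$ and $\hat g$. The triple $(M,g,\rho)$ is a *singular manifold* if $\rho\le1$ and the following two conditions hold.

**(S)** The function $\rho^{j+1}|\nabla^j\omega|_g$ is bounded for every $j\ge0$.

**(U)** $\hat M$ is *uniformly regular*. This means that there is an atlas $\kappa_i:U_i\to Q_i$, where each $Q_i$ is $Q=(-1,1)^m$ or $Q^+=Q\cap\{x_1\ge0\}$, such that:

- (U1) each point lies in at most $N$ of the $U_i$, and the sets $\kappa_i^{-1}(bQ_i)$ cover $M$ for some $b\in(0,1)$;
- (U2) the derivatives of each order of the transition maps are uniformly bounded;
- (U3) the metrics $\kappa_{i*}\hat g$ are uniformly equivalent to the Euclidean metric, and their derivatives of each order are uniformly bounded.

By (U1) and separability the atlas is countable, so we index it by positive integers.

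Fix a tensor type $(\sigma,\tau)$, with $\sigma$ upper and $\tau$ lower indices. Functions have type $(0,0)$. For an integer $k\ge0$, $1\le p\le\infty$ and $\lambda\in\mathbb R$, set
$$\|u\|_{k,p,\lambda}=\sum_{j=0}^k\big\|\rho^{-\lambda+\tau-\sigma+j-m/p}\,|\nabla^ju|_g\big\|_{L_p(dV_g)}. \tag{1}$$

Let $\mathcal D$ denote the smooth fields with compact support, which may meet the boundary. For $p<\infty$, let $X_p^k=W_p^k$ be the completion of $\mathcal D$ in $L_{1,\rm loc}$ for the norm (1). Let $X^k_\infty=BC^k$ be the space of $C^k$ fields for which (1) is finite with $p=\infty$. The remaining spaces are defined by interpolation. For $k<s<k+1$ and $1\le r\le\infty$,
$$B^s_{p,r}=(X_p^k,X_p^{k+1})_{s-k,r},\qquad B^{k+1}_{p,r}=(X_p^k,X_p^{k+2})_{1/2,r},$$
$$H^s_p=[X_p^k,X_p^{k+1}]_{s-k},\qquad H_p^k=W_p^k\qquad(1<p<\infty).$$
For noninteger $s$, put $W_p^s=B^s_{p,p}$ if $p<\infty$, and $BC^s=B^s_{\infty,\infty}$. As in [1], Besov spaces are thus defined for $s>0$.

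The letter $F$ stands for any of these symbols, and $F^\lambda(M;\rho)$ is the resulting space. The unweighted space $F(\hat M)$ is defined in the same way from the norms $\sum_{j\le k}\||\hat\nabla^ju|_{\hat g}\|_{L_p(dV_{\hat g})}$.

Let $\mathbb E$ be either $\mathbb R^m$ or the half-space $\{x_1\ge0\}$. The spaces $F(\mathbb E)$ are the classical ones, taken componentwise.

### Results

The main result of [1] consists of the isomorphism theorem (Theorem 6.4) and the transfer of the Euclidean theory (Theorem 4.4 and Corollary 6.5). These are Theorems A and B below.

**Theorem A.** *Assume (S). For every $\lambda\in\mathbb R$ and every $F$, the map $v\mapsto\rho^\lambda v$ is an isomorphism from $F(\hat M)$ onto $F^\lambda(M;\rho)$.*

**Theorem B.** *Assume (U). If one of the following statements holds on $\mathbb E$, then it holds on $\hat M$. If (S) is also assumed, then it holds for the spaces $F^\lambda(M;\rho)$, for each fixed $\lambda$.*

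1. *$F_0\hookrightarrow F_1$.*
2. *$F_0$ is a dense subspace of $F_1$; or, $\mathcal D$ is dense in $F_1$.*
3. *$F_0\cap F_1\subset F_2$ and $\|u\|_{F_2}\le C\|u\|_{F_0}^{1-\theta}\|u\|_{F_1}^\theta$, for a given $\theta\in(0,1)$.*
4. *$\Phi(F_0,F_1)=F_2$ with equivalent norms, for a given interpolation functor $\Phi$.*

Theorem B follows at once from a stronger statement.

**Theorem C.** *Assume (U). There are linear maps $I$ and $P$, independent of $F$ and preserving $\mathcal D$, such that*
$$F(\hat M)\xrightarrow{\ I\ }F(\mathbb E)\xrightarrow{\ P\ }F(\hat M)$$
*are bounded for every $F$, and $PI=\mathrm{id}$.*

### Earlier proofs

For integer orders, versions of Theorem A are recorded by Ammann–Große–Nistor [3] and Kohr–Nistor [6]. They refer to Amann [2] and Ammann–Ionescu–Nistor [4], among others.

The proof in [1] runs through Lemmas 5.3 and 5.4, Theorem 6.1, Corollary 6.2 and Lemma 6.3. It expands $\hat\nabla^k$ in the $\nabla^j$, bounds all derivatives of the recursively defined coefficients, and inverts a triangular system. It then converts (S) into a condition on $\hat\nabla^j\omega$. A second expansion and inversion handle the factor $\rho^\lambda$.

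Results like Theorem B go back to Triebel [11] for manifolds without boundary. Amann [1, 2] and Große–Schneider [5] use $\ell_p$-sums of Euclidean spaces, with one summand for each chart, and the interpolation theory of such sums.

### What is new

- **One comparison proves Theorem A.** We absorb the conformal change and the weight into the single operator $\rho^\lambda\hat\nabla\rho^{-\lambda}$. We differentiate with $\nabla$ but measure with $\hat g$, so (S) is exactly the hypothesis needed. There are no coefficient recursions or triangular systems, and (S) is never converted. Neither (U) nor $\rho\le1$ is used.
- **One Euclidean space proves Theorem B.** No sequence spaces are needed, and all Besov indices are treated together. This also closes a gap: [1] derives Theorem B from its Theorem 4.2, which fails for $r\ne p$ (see Section 4).

Two underlying principles are known. The lemma below is a pointwise form of the fact that bounded changes of connection preserve Sobolev norms; see Kohr–Nistor [6] and Pacini [8]. Transfer by retractions is classical [10, §1.2.4] and is the method of [1, 2].

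Beyond calculus, the proofs of Theorems A–C use only the conformal change formula, Seeley's reflection coefficients, and the fact that interpolation functors preserve bounded operators.

## 2. Proof of Theorem A

We write $a\asymp b$ if $C^{-1}a\le b\le Ca$. Given a pointwise norm $|\cdot|$ and an operator $D$ on tensor fields, put
$$[T]_k^D=\max_{0\le j\le k}|D^jT| .$$

**Lemma.** *Let $|\cdot|$ denote the tensor norms of a Riemannian metric. Let $\nabla$ be any connection on the tangent bundle, not necessarily metric, extended to tensors. Suppose that, on tensors of each type,*
$$DT=\nabla T+AT,$$
*where $A$ is a smooth bundle map and every $|\nabla^jA|$ is bounded. Then $[T]^D_k\asymp[T]_k^\nabla$ pointwise for all $C^k$ tensor fields $T$. The constants depend only on $k$, the dimension, the type of $T$, and the assumed bounds.*

*Proof.* By the Leibniz rule, $\nabla^j(AT)$ is a sum of $2^j$ contractions of tensors $\nabla^lA\otimes\nabla^{j-l}T$, with indices permuted. Hence
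$$[AT]_k^\nabla\le C[T]_k^\nabla. \tag{2}$$
We use induction on $k$, for all tensor types at once. The case $k=0$ is trivial, and
$$[T]^D_{k+1}\asymp[T]^D_k+[DT]^D_k\asymp[T]^\nabla_k+[\nabla T+AT]^\nabla_k\asymp[T]^\nabla_k+[\nabla T]^\nabla_k\asymp[T]^\nabla_{k+1}.$$
The first and last steps hold by definition. The second is the induction hypothesis for $T$ and $DT$. The third is (2) with the triangle inequality. ∎

*Proof of Theorem A.* Let $|\cdot|$ be the $\hat g$-norm. On tensors of type $(\sigma,\tau)$ it equals $\rho^{\tau-\sigma}|\cdot|_g$, and $dV_{\hat g}=\rho^{-m}dV_g$. So (1) reads
$$\|u\|_{k,p,\lambda}=\sum_{j\le k}\big\|\rho^{-\lambda}|\nabla^ju|\big\|_{L_p(dV_{\hat g})}. \tag{3}$$

On tensors of every type, define
$$DT=\rho^\lambda\hat\nabla(\rho^{-\lambda}T)=\hat\nabla T-\lambda\,T\otimes\omega .$$
The conformal change formula, with $\sharp$ taken for $g$, is
$$\hat\nabla_XY-\nabla_XY=-\omega(X)Y-\omega(Y)X+g(X,Y)\,\omega^\sharp .$$
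On a general tensor, $\hat\nabla-\nabla$ acts by one such term for each index.

Thus $D=\nabla+A$, where $A$ is obtained linearly from $\omega$ by tensoring and contracting with the $\nabla$-parallel tensors $g$, $g^{-1}$ and $\mathrm{id}$. It follows that $|\nabla^jA|_g\le C|\nabla^j\omega|_g$. Since $A$ has one more lower index than upper indices,
$$|\nabla^jA|=\rho^{j+1}|\nabla^jA|_g\le C\rho^{j+1}|\nabla^j\omega|_g ,$$
and this is bounded by (S).

Apply the lemma to $T=\rho^\lambda v$. Since $D^j(\rho^\lambda v)=\rho^\lambda\hat\nabla^jv$, it gives
$$\max_{j\le k}|\hat\nabla^jv|\asymp\rho^{-\lambda}\max_{j\le k}|\nabla^j(\rho^\lambda v)|\qquad(v\in C^k).$$
Taking $L_p(dV_{\hat g})$-norms and using (3), we get
$$\|v\|_{X^k_p(\hat M)}\asymp\|\rho^\lambda v\|_{k,p,\lambda}\qquad(1\le p\le\infty).$$

Multiplication by $\rho^\lambda$ is a bijection of $\mathcal D$ and of $C^k$, and a homeomorphism of $L_{1,\rm loc}$. This proves the theorem for $F=X_p^k$. Interpolating the map and its inverse proves it for every $F$. ∎

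## 3. Proofs of Theorems C and B

*Proof of Theorem C.* Lengths and volumes on $M$ now refer to $\hat g$. Write $[u]_k$ for $[u]_k^{\hat\nabla}$ on $M$, and for $[u]_k^\partial$ on Euclidean space, where $\partial$ is the flat connection. All constants are independent of the chart.

**Charts.** In a chart, $\hat\nabla=\partial+A$, where $A$ is made of Christoffel symbols. By (U3), the derivatives of $A$ of each order are uniformly bounded. The lemma and (U3) therefore give
$$[u]_k\circ\kappa_i^{-1}\asymp[\kappa_{i*}u]_k,\qquad \kappa_{i*}dV_{\hat g}\asymp dx\qquad\text{on }Q_i. \tag{4}$$

**Cutoffs.** Choose $\phi,\chi\in C_c^\infty(Q,[0,1])$ with $\phi=1$ on $bQ$ and $\chi=1$ on $\operatorname{supp}\phi$.

The compact sets $K_i=\kappa_i^{-1}(Q_i\cap\operatorname{supp}\chi)$ form a locally finite family. Indeed, by (U3) there is $\delta>0$ such that a curve of length less than $\delta$ starting in $K_i$ stays in $U_i$. So the ball $B(x,\delta)$ meets $K_i$ only if $x\in U_i$, which happens for at most $N$ indices.

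Extend each $\phi\circ\kappa_i$ by zero and put
$$\psi_i=\frac{\phi\circ\kappa_i}{\sum_l\phi\circ\kappa_l}.$$
The denominator is at least $1$, and $\sum_i\psi_i=1$. By (U1) and (U2), the derivatives of each order of $\psi_i\circ\kappa_i^{-1}$ are uniformly bounded.

**Reflection.** Seeley [9] constructed real numbers $c_0,c_1,\dots$ such that
$$\sum_l|c_l|\,2^{lj}<\infty,\qquad\sum_lc_l(-2^l)^j=1\qquad(j=0,1,2,\dots).$$
Let $w$ be defined on $\{x_1\ge0\}$, with compact support in $Q^+$. Extend it componentwise by
$$Ew(x_1,x')=\sum_lc_l\,w(-2^lx_1,x')\qquad(x_1<0).$$
Then $Ew$ has compact support in $Q$. Termwise differentiation shows that $Ew$ is $C^k$ if $w$ is, and that $\|\partial^\alpha Ew\|_p\le C_\alpha\|\partial^\alpha w\|_p$ for $|\alpha|\le k$ and $1\le p\le\infty$. Put $E_i=E$ if $Q_i=Q^+$, and $E_i=\mathrm{id}$ otherwise.

**The maps.** Let $z_i=(3i,0,\dots,0)$. The cubes $z_i+Q$ are disjoint, form a locally finite family, and lie in $\mathbb E$. Define
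$$(Iu)(z_i+x)=E_i(\chi\,\kappa_{i*}u)(x)\quad(x\in Q),\qquad Pv=\sum_i\psi_i\,\kappa_i^*\big(v(z_i+\cdot)|_{Q_i}\big),$$
with $Iu=0$ outside the cubes. Then
$$PIu=\sum_i\psi_i\,(\chi\circ\kappa_i)\,u=u.$$

By local finiteness, both maps preserve $C^k$ and $\mathcal D$, and both are continuous on $L_{1,\rm loc}$. For $p<\infty$, the product rule, the bound for $E$, (4) and (U1) give
$$\int_{\mathbb E}[Iu]_k^p=\sum_i\int_{z_i+Q}[Iu]_k^p\le C\sum_i\int_{U_i}[u]_k^p\le CN\int_M[u]_k^p, \tag{5}$$
$$\int_M[Pv]_k^p\le CN^{p-1}\sum_i\int_{z_i+Q}[v]_k^p\le CN^{p-1}\int_{\mathbb E}[v]_k^p. \tag{6}$$
For $p=\infty$, the same argument with suprema gives $\sup[Iu]_k\le C\sup[u]_k$ and $\sup[Pv]_k\le CN\sup[v]_k$.

So $I$ and $P$ are bounded for every $X_p^k$, and by interpolation for every $F$. ∎

*Proof of Theorem B.* By Theorem A it suffices to treat $\hat M$.

For statements 1 and 3, apply the Euclidean statement to $Iu$ and use $u=P(Iu)$.

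For statement 2, let $u\in F_1(\hat M)$. Choose $v_n$ in $F_0(\mathbb E)$, or in $\mathcal D$, with $v_n\to Iu$ in $F_1(\mathbb E)$. Then $Pv_n$ lies in $F_0(\hat M)$, or in $\mathcal D$, and $Pv_n\to u$.

For statement 4, put $Y=\Phi(F_0(\hat M),F_1(\hat M))$. By interpolation and Theorem C, all the maps in
$$Y\xrightarrow{I}F_2(\mathbb E)\xrightarrow{P}F_2(\hat M),\qquad F_2(\hat M)\xrightarrow{I}F_2(\mathbb E)\xrightarrow{P}Y$$
are bounded. Both composites send $u$ to $u$, so $Y=F_2(\hat M)$ with equivalent norms. ∎

**Products.** For functions, the definitions also give $uv=P(Iu\cdot Iv)$. Hence, under (S) and (U), every Euclidean pointwise product estimate $F_0\cdot F_1\hookrightarrow F_2$ yields
$$F_0^\lambda(M;\rho)\cdot F_1^\mu(M;\rho)\hookrightarrow F_2^{\lambda+\mu}(M;\rho).$$

## 4. Two related statements in [1]

The proofs above are complete and do not use this section. It explains why two other theorems of [1] cannot be reproved as printed.

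### The sequence-space retraction

Let $\sum_i\pi_i^2=1$, where the smooth functions $\pi_i\circ\kappa_i^{-1}$ are supported in a fixed compact subset of $Q$ and have uniformly bounded derivatives of each order. Theorem 4.2 of [1] asserts that
$$u\mapsto(\kappa_{i*}(\pi_iu))_i,\qquad (v_i)\mapsto\sum_i\pi_i\,\kappa_i^*v_i$$
are bounded between $F(\hat M)$ and the $\ell_p$-sum of the corresponding spaces on $\mathbb R^m$ or the half-space. Here $p$ is the integrability index of $F$.

For $F=X_p^k$, this is the computation (5)–(6) with $\pi_i$ as the cutoffs and without reflection. Now $\ell_p$-sums commute with $[\cdot,\cdot]_\theta$ for $p<\infty$ [10, §1.18.1]. They also commute with $(\cdot,\cdot)_{\theta,p}$ for $p\le\infty$, because the $K$-functional of the sum is equivalent to the $\ell_p$-norm of the individual $K$-functionals. This proves the assertion for every $F$ except $B^s_{p,r}$ with $r\ne p$.

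In that case it is false. Take $M=\mathbb R^2$, the integer translates of $Q$ as charts, and $\pi_\mu=\pi(\cdot-\mu)$. The assertion would identify $B^s_{p,r}(\mathbb R^2)$ with the space normed by
$$\big\|\big(\|\pi_\mu u\|_{B^s_{p,r}}\big)_{\mu\in\mathbb Z^2}\big\|_{\ell_p}.$$
Replacing $\pi_\mu$ by the partition of unity $\pi_\mu^2$ gives an equivalent norm. By [7, §3.3], this localized space embeds in $B^s_{p,r}$ only if $p\le r$, and the reverse embedding holds only if $p\ge r$. Theorem C is a substitute that holds for all $r$.

### The parabolic application

For the heat equation on a singular manifold without boundary, Theorem 7.2 of [1] asserts unique solvability in
$$L_q(J,W_q^{2,\lambda})\cap W_q^1(J,W_q^{0,\lambda-2}),\qquad J=[0,T],$$
for all $\lambda\in\mathbb R$ and $1<q<\infty$. The second superscript is the weight. Uniqueness fails in this generality.

Take $M=(0,\infty)$, $g=dx^2$ and $\rho=x/(1+x)$. Then (S) holds, and $x\mapsto x+\log x$ is an isometry of $\hat M$ onto $\mathbb R$, so (U) holds. Let $q=2$ and $\lambda=-1$. The norm of $W_2^{2,-1}$ is $\sum_{j\le2}\|\rho^{j+1/2}u^{(j)}\|_{L_2}$.

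These weights are bounded, and cutting off a function in $C_c^\infty(\mathbb R)$ near $0$ at scale $\varepsilon$ changes it by $O(\varepsilon)$ in this norm. So restriction maps $W_2^2(\mathbb R)$ boundedly into $W_2^{2,-1}\hookrightarrow W_2^{0,-3}$.

Now solve the heat equation on $\mathbb R$ with a nonzero initial value $0\le\varphi\in C_c^\infty(-\infty,0)$, and restrict the solution to $M$. It lies in the stated class and has zero data on $M$, but it is positive for $t>0$.

The conjugation argument in [1] in fact treats $\rho^{-2}\partial_t-\Delta$ rather than $\partial_t-\Delta$. Theorems A and B are unaffected.

## References

1. H. Amann, *Function spaces on uniformly regular and singular Riemannian manifolds*, arXiv preprint, January 2025. Theorem numbers refer to this version.
2. H. Amann, *Function spaces on singular manifolds*, Math. Nachr. 286 (2013); arXiv:1106.2033.
3. B. Ammann, N. Große, V. Nistor, *Analysis and boundary value problems on singular domains: an approach via bounded geometry*, arXiv:1812.09898.
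4. B. Ammann, A. D. Ionescu, V. Nistor, *Sobolev spaces on Lie manifolds and regularity for polyhedral domains*, Doc. Math. 11 (2006), 161–206.
5. N. Große, C. Schneider, *Sobolev spaces on Riemannian manifolds with bounded geometry: general coordinates and traces*, Math. Nachr. 286 (2013); arXiv:1301.2539.
6. M. Kohr, V. Nistor, *Sobolev spaces and ∇-differential operators on manifolds I: basic properties and weighted spaces*, arXiv:2010.15432.
7. V. K. Nguyen, W. Sickel, *On a problem of Jaak Peetre concerning pointwise multipliers of Besov spaces*, arXiv:1703.03246.
8. T. Pacini, *Desingularizing isolated conical singularities: uniform estimates via weighted Sobolev spaces*, arXiv:1005.3511.
9. R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964), 625–626.
10. H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
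11. H. Triebel, *Spaces of Besov–Hardy–Sobolev type on complete Riemannian manifolds*, Ark. Mat. 24 (1986), 299–337.
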